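# A short proof of the Giroux–Massot theorem on contact transformations over surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a compact orientable surface other than the sphere and the torus. We give a short proof that every contact transformation of the bundle of contact elements of $S$ is contact isotopic to the lift of a diffeomorphism of $S$. One elementary lemma, applied three times, replaces the study of families of convex surfaces. We treat all three boundary conditions in Giroux's original statement. That statement fails in exactly one case, the open annulus, where we determine the correct answer.

## 1. Introduction

For an oriented surface $\Sigma$, let $\pi\colon V_\Sigma\to\Sigma$ be the circle bundle of cooriented tangent lines, with its tautological contact structure $\xi$. Coordinates $(x,y)$ on $\Sigma$ give coordinates $(x,y,\theta)$ on $V_\Sigma$ in which
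$$\xi=\ker\alpha,\qquad \alpha=\cos\theta\,dx+\sin\theta\,dy .$$
Every diffeomorphism $f$ of $\Sigma$ lifts to a contactomorphism $\hat f$. Contactomorphisms are always required to preserve the coorientation.

Throughout, $S$ is a compact connected oriented surface that is neither a sphere nor a torus, and $V=V_S$. Elements of $\mathrm{Cont}(V,\partial V)$ are the identity on $\partial V$. Elements of $\mathrm{Diff}(S,\partial S)$ are tangent to the identity along $\partial S$. All groups carry the topology of $C^\infty$ convergence on compact sets.

**Theorem A.** *The lifting maps*

1. $\mathrm{Diff}(S,\partial S)\to\mathrm{Cont}(V,\partial V)$,
2. $\mathrm{Diff}(S)\to\mathrm{Cont}(V)$,
3. $\mathrm{Diff}(\operatorname{Int}S)\to\mathrm{Cont}(\operatorname{Int}V)$

*induce bijections on connected components, with one exception. If $S$ is an annulus, the third map is injective on components, and the cosets of its image are represented, without repetition, by the powers $\sigma^m$, $m\in\mathbb Z$, of the map $\sigma$ defined below.*

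For $\kappa\in\mathbb R$, the shear
$$\sigma_\kappa(x,y,\theta)=\Big(x+\tfrac{\kappa}{2\pi}(\theta-\sin\theta\cos\theta),\ \ y-\tfrac{\kappa}{2\pi}\sin^2\theta,\ \ \theta\Big)$$
preserves $\alpha$ on $\mathbb R^3$. The map $\sigma=\sigma_1$ descends to $V_{\mathbb R/\mathbb Z\times\mathbb R}$, where it adds the class of the $x$-circle to the homology class of the fibre. Lifts preserve the fibre class up to sign, so $\sigma$ is not even homotopic to a lift. The exception is therefore necessary.

### Previous work

Theorem A, without the exception, is Théorème 1 of Giroux [Gi01a]. The proof given there contains a mistake, explained in [GM, §3.1].

Giroux and Massot [GM, Corollary 2.8] gave a correct proof for closed surfaces and for transformations relative to the boundary. In addition to basic convex surface theory and the theorems of Eliashberg and Waldhausen recalled in §2, their proof uses:

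- fibrations of spaces of embeddings and a parametric realization lemma;
- Colin's isotopy discretization and his theorem on embedded discs;
- the classification of tight contact structures on solid tori;
- the semi-local Bennequin inequality;
- for closed $S$, an argument of Ghiggini and Massot that moves one torus through convex tori while discretizing the motion of a second torus.

For $\partial S\neq\emptyset$, Fernández, Martínez-Aguinaga and Presas [FMP] showed by a microfibration method that the first map is a weak homotopy equivalence. I know of no corrected treatment of the second and third maps when $\partial S\ne\emptyset$.

### What is new

Our proof assumes none of the five items above. It applies convex surface theory to only one surface at a time, and it avoids isotopies of tori by fixing a fibre instead. The main step is the following generation theorem.

**Theorem B.** *Let $\Sigma=\operatorname{Int}S$. The group of compactly supported contactomorphisms of $V_\Sigma$ is generated by lifts of compactly supported diffeomorphisms of $\Sigma$ and by contactomorphisms with compact support in open sets diffeomorphic to $\mathbb R^3$.*

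The new ingredients are Lemma 1 and its application to two fibres lying over disjoint handles of $S$. The correction for the open annulus also appears to be new.

The remaining arguments adapt known ideas, and we prove them in full. Lemma 1 is a relative of Colin's discretization [Co]. The covering arguments of §4 and the normalization along annuli in §5 follow ideas of Kanda [Ka] and Giroux [Gi01b]. In particular, Lemma 3 is a special case of the semi-local Bennequin inequality, with a direct proof. The collar and conjugation arguments of §7 follow [Gi01a].

## 2. Conventions and quoted results

"Near $Z$" means on an open neighbourhood of $Z$. For $Y\subset\Sigma$ we write $V_Y=\pi^{-1}(Y)$. All contact structures on $V_\Sigma$ are cooriented and induce the same orientation as $\xi$. For $h\colon\Sigma\to\mathbb R/2\pi\mathbb Z$, the diffeomorphism $\tau_h$ rotates the fibre over $q$ by the angle $h(q)$, measured in an auxiliary metric.

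For a contact manifold $M$ without boundary:

- $\mathcal D(M)$ is the group of time-one maps of compactly supported **smooth** isotopies;
- $\mathcal G(M)$ is the group of compactly supported **contactomorphisms**.

For $U\subset M$ open, we regard $\mathcal D(U)$ and $\mathcal G(U)$ as subgroups of these groups.

We freely use isotopy extension, contact Hamiltonians, Legendrian approximation and the Legendrian neighbourhood theorem [Ge]. We also use the following standard results, on which [GM] relies as well.

**(B) Bennequin's theorem [Be].** The standard $\mathbb R^3$ is tight, and its Legendrian unknots satisfy $\mathrm{tb}\le-1$.

**(E) Eliashberg's theorems on the ball [El92, El93].** Let $\eta$ be a tight contact structure on $B\cong\mathbb R^3$.

- **(E1)** If $\zeta$ is tight and equals $\eta$ outside a compact set, then $w^*\zeta=\eta$ for some compactly supported diffeomorphism $w$.
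- **(E2)** Every element of $\mathcal G(B,\eta)$ is joined to the identity by a compactly supported contact isotopy.

See [EM] for a complete proof of (E2). It is not used in the proof of Theorem B.

**(C) Convex surfaces [Gi91; Ho, §3].** A compact connected oriented surface $F$ is *convex* if some contact vector field $X$ is transverse to it. Its *dividing set* $\Gamma\subset F$ is the curve along which $X$ lies in the contact plane.

We say that $F$ has *standard boundary* if near each boundary circle there are coordinates $(x,y,t)$, with $t\in\mathbb R/2\pi\mathbb Z$, in which $F=\{y=0,\ x\ge0\}$ and the contact structure is $\ker(\cos nt\,dx+\sin nt\,dy)$, $n\geq1$. In that case we require $X=\partial_y$ near $\partial F$.

- **(C1)** If $\partial F$ is Legendrian, with twisting $-n<0$ relative to $F$, an isotopy supported near $\partial F$ gives $F$ standard boundary. A surface with standard boundary becomes convex after an arbitrarily small perturbation away from its boundary.
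- **(C2)** Let $F$ be convex, and let $C\subset\operatorname{Int}F$ be a closed 1-manifold transverse to $\Gamma$ such that every component of $F\setminus C$ meets $\Gamma$. An isotopy of $F$ in any given neighbourhood makes $C$ Legendrian. Each component $C'$ then has twisting $-\frac12|C'\cap\Gamma|$ relative to $F$.
- **(C3)** In a tight manifold, if $F\neq S^2$ is convex, no closed component of $\Gamma$ bounds a disc in $F$.
- **(C4)** Suppose that $\zeta$ and $\zeta'$ agree near $\partial F\neq\emptyset$, and that $F$ is convex for both, with the same standard boundary. Suppose that the two dividing sets are isotopic relative to a neighbourhood of $\partial F$. Then for every open $U\supset\operatorname{Int}F$ there is $u\in\mathcal D(U)$ with $u^*\zeta=\zeta'$ near $F$.

Statement (C4) is Giroux's flexibility theorem. We recall why its usual proof gives the stated support. After an isotopy in $U$, the two structures have the same $\Gamma$ and the same $X=\partial_y$. After scaling, they are given on $F\times\mathbb R$ by invariant forms $\beta+v\,dy$ and $\beta'+v\,dy$, with $\beta=\beta'$ near $\partial F$. The contact condition is linear in $\beta$, so Moser's method gives an $\mathbb R$-equivariant isotopy, stationary near $\partial F\times\mathbb R$. Finally, cutting off the Hamiltonian of $X$ by a function of $y$ embeds $F\times\mathbb R$ in an arbitrarily thin neighbourhood of $F$. This embedding is contact and preserves $x$ near $\partial F$, so the motion of $F$ takes place in a compact subset of $U$.

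**(T) Smooth topology.**

- **(T1)** [Wa67, Satz 10.1; Wa68, §7; Ce] Let $\Phi$ be an orientation-preserving diffeomorphism of $V$. If $S$ is a disc or an annulus, assume that $\Phi$ sends the fibres in $\partial V$ to curves isotopic in $\partial V$ to fibres. Then $\Phi$ is isotopic to a fibre-preserving diffeomorphism. Since $\mathrm{Diff}^+(S^1)$ retracts onto the rotations, it is isotopic to one of the form $\tau_h\hat f$. If $\Phi$ is the identity near $\partial V$, the isotopy can be chosen to be so too.
- **(T2)** [Wa68, §5] A compact 3-manifold whose interior is $T^2\times\mathbb R$ is diffeomorphic to $T^2\times[0,1]$.
- **(T3)** [Ep; FM, §1.4] An orientation-preserving diffeomorphism of $S$ or $\operatorname{Int}S$ that is homotopic to the identity is isotopic to the identity. The same holds relative to $\partial S$.

## 3. The two-site lemma

**Lemma 1.** *Let $Z_1,Z_2$ be closed subsets of a contact manifold $M$, with disjoint open neighbourhoods $U_1,U_2$. Assume that every $\psi\in\mathcal D(M)$ has the following properties.*

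*(a) For $i=1,2$ there is $u_i\in\mathcal D(U_i)$ such that $\psi u_i$ is contact near $Z_i$.*

*(b) If $\psi$ is contact near $Z_1\cup Z_2$, it agrees near $Z_1\cup Z_2$ with an element of $\mathcal G(M)$.*

*Then $\mathcal G(M)\cap\mathcal D(M)$ lies in the subgroup $H$ generated by $\mathcal G(M\setminus Z_1)$ and $\mathcal G(M\setminus Z_2)$.*

*Proof.* Call $g\in\mathcal G(M)$ an *$i$-model* of $\psi\in\mathcal D(M)$ if $g=\psi u$ near $Z_i$ for some $u\in\mathcal D(U_i)$.

If $u_1,u_2$ are as in (a), then $\psi u_1u_2$ equals $\psi u_i$ on $U_i$. So (b) gives a single $g\in\mathcal G(M)$ that equals $\psi u_i$ near $Z_i$ for both $i$. In particular, models of both kinds exist.

Now take any 1-model $g_1$ and any 2-model $g_2$, and apply this observation to their $u_1,u_2$. Then $g^{-1}g_i\in\mathcal G(M\setminus Z_i)$, so $g_1H=gH=g_2H$. Hence all models of $\psi$ lie in a single coset $[\psi]\in\mathcal G(M)/H$.

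We claim that $[\psi_s]$ is locally constant along any compactly supported isotopy $\psi_s$. Let $g$ be a 1-model of $\psi_{s_0}$, with $g=\psi_{s_0}u$ near $Z_1$. The isotopy
$$v_s=(\psi_su)^{-1}\psi_{s_0}u$$
is supported in a compact set $E$, and $v_{s_0}=\mathrm{id}$. Multiply its generating vector field by a function that has compact support in $U_1$ and equals $1$ near $E\cap Z_1$. Integrating from time $s_0$ gives $w_s\in\mathcal D(U_1)$, and $w_s=v_s$ near $Z_1$ when $s$ is close to $s_0$. Thus $\psi_suw_s=g$ near $Z_1$, so $g$ is also a 1-model of $\psi_s$. This proves the claim.

It follows that $[\psi]=[\mathrm{id}]=H$ for all $\psi\in\mathcal D(M)$. If $\psi$ is contact, it is a model of itself, so $\psi\in H$. ∎

We will take $Z_1,Z_2$ to be two discs, then two annuli, then two fibres.

## 4. Consequences of Bennequin's inequality

A fibre of $V_\Sigma$ has a zero framing, given by the nearby fibres. For a contact structure $\zeta$ on $V_\Sigma$, let $\mathrm{tw}(\zeta)$ be the supremum of the integers $m$ such that some Legendrian knot, with its contact framing, is isotopic in $V_\Sigma$ to a fibre with framing $m$.

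By Legendrian approximation, $\mathrm{tw}(\zeta)>-\infty$. Pulling back by an element of $\mathcal D(V_\Sigma)$ or by $\tau_h$ does not change $\mathrm{tw}$. Restricting over an open subsurface cannot increase it.

For an integer $b\ge1$, let $M_b=(\mathbb R^2\times\mathbb R/2\pi b\mathbb Z,\ \ker\alpha)$. Its core $\{x=y=0\}$ is Legendrian, with contact framing $-b$ relative to $\partial_y$.

**Lemma 2.** *If a Legendrian knot in $M_b$, with its contact framing, is isotopic to the core with framing $m$ relative to $\partial_y$, then $m\le-b$. For every connected surface $\Sigma\neq S^2$ without boundary, $\xi$ is tight on $V_\Sigma$ and $\mathrm{tw}(\xi)=-1$.*

*Proof.* Scaling $(x,y)$ is a contactomorphism, so we may assume that the isotopy takes place in a small neighbourhood of the core. Identify this neighbourhood with a neighbourhood of a Legendrian unknot with $\mathrm{tb}=-1$ in $\mathbb R^3$. Our knot becomes an unknot with $\mathrm{tb}=-1+m+b$, and (B) gives $m\le -b$.

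The manifold $V_\Sigma$ is covered by $V_{\mathbb R^2}=M_1$, and isotopies of fibres lift. Hence $\mathrm{tw}(\xi)=-1$. The universal cover is the standard $\mathbb R^3$, because $\alpha=dz-p\,d\theta$ with $z=x\cos\theta+y\sin\theta$ and $p=-x\sin\theta+y\cos\theta$. Hence $\xi$ is tight. ∎

Let $C\subset\Sigma$ be a simple closed curve. Its tangent lines, with a chosen coorientation, form a curve in the torus $V_C$, called the *conormal lift*. The structure $\xi$ is tangent to $V_C$ along this curve. Its class $c$ and the fibre class $e$ form a basis of $H_1(V_C)$.

**Lemma 3.** *Let $C$ be a non-contractible simple closed curve in any oriented surface $\Sigma$ without boundary, and let $\psi\in\mathcal D(V_\Sigma)$. If $\psi^*\xi$ is tangent to $V_C$ along an essential simple closed curve $K\subset V_C$, then $[K]=\pm c$.*

*Proof.* Otherwise we can orient $K$ so that $[K]=ac+be$ with $b\ge1$.

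The cover of $\Sigma$ associated with $C$ is $\mathbb R/\mathbb Z\times\mathbb R$, with $C$ lifting to $\{y=0\}$. So the cover of $V_\Sigma$ associated with $K$ is
$$N=(\mathbb R^3,\ker\alpha)\big/\,\mathbb Z\cdot(a,0,2\pi b).$$
The curve $K$ lifts to a core $\tilde K$ of the cylinder $\{y=0\}\subset N$. Lift the isotopy from the identity to $\psi$. By the tangency assumption, it carries $\tilde K$, framed by $\partial_y$, to a Legendrian knot with its contact framing.

The shear $\sigma_{a/b}$ is a contactomorphism $M_b\to N$ that preserves $\partial_y$. It sends the core of $M_b$ to a curve $(A(\theta),B(\theta),\theta)$. Scaling $B$ to zero and then moving within the cylinder is an isotopy from this curve to $\tilde K$, framed throughout by $\partial_y$. So Lemma 2 applies with $m=0$ and gives $0\le-b$, a contradiction. ∎

**Corollary 4.** *If $\psi\in\mathcal D(V_\Sigma)$ and $\psi\tau_h$ is contact near $V_C$ for a simple closed curve $C$, then $h$ has degree $0$ on $C$.*

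*Proof.* This is clear if $C$ is contractible. Otherwise, $\psi^*\xi$ equals $(\tau_h)_*\xi$ near $V_C$. It is therefore tangent to $V_C$ along a curve of class $c+\deg(h|_C)\,e$, and Lemma 3 applies. ∎

## 5. Straightening a single contact structure

**Lemma 5 (discs).** *Every compact set $E\subset V_{\mathbb R^2}$ lies in the interior $W$ of a solid torus that has two disjoint meridian discs $F_1,F_2$ with the following property. Let $\zeta$ be tight on $V_{\mathbb R^2}$ and equal to $\xi$ outside a compact subset of $W$. Then for every open $U\supset\operatorname{Int}F_i$ there is $u\in\mathcal D(U)$ with $u^*\zeta=\xi$ near $F_i$.*

*Proof.* Start with the solid torus over a large round disc. Its boundary is convex for the lift of the radial vector field. The dividing set meets each of the meridians $\theta=0$ and $\theta=\pi$ twice. By (C2) we can make these meridians Legendrian with twisting $-1$. By (C1) we can then make the two meridian discs convex, with standard boundary and $n=1$. Carry the solid torus along by these isotopies. Each is supported either near its boundary or in its interior, so the interior still contains $E$.

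Given $\zeta$, use (C1) to make $F_i$ convex for $\zeta$ as well, after pulling back by an element of $\mathcal D(U)$. By (C3), each of the two dividing sets is a single arc. These arcs agree near $\partial F_i$, so they are isotopic and (C4) applies. ∎

Fix a smooth function $\rho\colon\mathbb R\to[0,1]$ equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$.

**Lemma 6 (annuli).** *Let $n\geq 1$, and let $\zeta$ be tight on $V_\Sigma$ with $\mathrm{tw}(\zeta)\le-n$. Let $\gamma=[0,1]\times\{0\}$ be an arc in a chart $(x,y)$ of $\Sigma$, and let $t$ be a fibre coordinate over this chart. Suppose that*
$$\zeta=\ker(\cos nt\,dx+\sin nt\,dy)\quad\text{near }V_{\partial\gamma}.$$
*Then for every open $O\supset\operatorname{Int}\gamma$ there are $u\in\mathcal D(V_O)$ and $k\in\mathbb Z$ such that, near $V_\gamma$,*
$$u^*\zeta=\ker(\cos\Theta\,dx+\sin\Theta\,dy),\qquad \Theta=nt+2\pi k\rho(x).$$

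*Proof.* By (C1) we may assume that the annulus $V_\gamma$ is convex. Its dividing set $\Gamma$ has $2n$ endpoints on each boundary circle.

If fewer than $2n$ arcs of $\Gamma$ crossed the annulus, some core circle would meet $\Gamma$ in fewer than $2n$ points. Then (C2) would give $\mathrm{tw}(\zeta)>-n$. So there are $2n$ crossing arcs, and by (C3) there is nothing else.

The isotopy class of $\Gamma$ is thus determined by the total change of $t$ along an arc, which is a multiple of $\pi/n$. The sign of the contact form on $X$ is constant on each component of $V_\gamma\setminus\Gamma$, and at both ends it is the sign of $\sin nt$. So the change is an even multiple of $\pi/n$, say $-2\pi k/n$.

For this $k$, the model structure in the statement is $\partial_y$-invariant, and its dividing set $\{\sin\Theta=0\}$ is isotopic to $\Gamma$. Apply (C4). ∎

Now let $\Sigma$ be the interior of a compact connected oriented surface with nonempty boundary. Call a contact structure $\zeta$ on $V_\Sigma$ *admissible* if it is tight, satisfies $\mathrm{tw}(\zeta)\le-1$, and equals $\xi$ outside a compact set.

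A *cut* is the interior $\ell$ of a non-separating properly embedded arc. Cuts exist unless $\Sigma\cong\mathbb R^2$, and the first Betti number satisfies $b_1(\Sigma\setminus\ell)=b_1(\Sigma)-1$.

**Lemma 7.** *Let $\zeta$ be admissible, let $\ell$ be a cut, and let $O\supset\ell$ be open. There are $u\in\mathcal D(V_O)$ and a compactly supported $h$ such that $(u\tau_h)^*\zeta=\xi$ near $V_\ell$. Moreover, either $h$ has nonzero degree along $\ell$, or $h=0$ near $\ell$.*

*Proof.* Choose coordinates with $\ell=\mathbb R\times\{0\}$, such that $\zeta=\xi$ near the part of $V_\ell$ where $x\notin(0,1)$. Use a metric that is Euclidean in these coordinates near $\ell$. Apply Lemma 6 with $n=1$ and $t=\theta$.

Since $\ell$ does not separate, the rectangle $[0,1]\times[-\varepsilon,\varepsilon]$ extends to an embedded annulus $[0,1]\times S^1$ that meets $\ell$ only in $[0,1]\times\{0\}$. Put $h=-2\pi k\rho(x)$ modulo $2\pi$ on this annulus, and $h=0$ elsewhere. ∎

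**Proposition 8.** *If $\zeta$ is admissible, then $w^*\zeta=\xi$ for some compactly supported diffeomorphism $w$ of $V_\Sigma$.*

*Proof.* We use induction on $b_1(\Sigma)$. If $\Sigma=\mathbb R^2$, use Lemma 5 to make $\zeta=\xi$ near $F_1$, and then apply (E1) in $W\setminus F_1\cong\mathbb R^3$. Otherwise take a cut $\ell$ and apply Lemma 7. The restriction of $(u\tau_h)^*\zeta$ to $V_{\Sigma\setminus\ell}$ is admissible, so the induction hypothesis finishes the proof. ∎

We do not claim that $w$ is isotopic to the identity, and Lemma 1 does not need this.

**Corollary 9.** *Let $\Sigma=\operatorname{Int}S$, where $S$ may be closed. Let $Y\subset\Sigma$ be a nonempty closed set whose complement is diffeomorphic to the interior of a compact surface. If $\psi\in\mathcal D(V_\Sigma)$ is contact near $V_Y$, then $\psi$ agrees near $V_Y$ with an element of $\mathcal G(V_\Sigma)$.*

*Proof.* By Lemma 2, $\psi^*\xi$ is admissible over each component of $\Sigma\setminus Y$. Proposition 8 gives $w$, compactly supported in $V_{\Sigma\setminus Y}$, such that $\psi w$ is contact. ∎

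## 6. Proof of Theorem B

Let $\varphi\in\mathcal G(V_\Sigma)$. When $\partial S\ne\emptyset$, we extend compactly supported objects trivially over the double of $S$.

### Step 0: reduction to $\varphi\in\mathcal D(V_\Sigma)$

By (T1), $\varphi=\psi\tau_h\hat f$ with $\psi\in\mathcal D(V_\Sigma)$ and with $f,h$ compactly supported. So $\psi\tau_h$ is contact.

Apply Corollary 4 in $S$ if $S$ is closed, and in the double otherwise. Since simple closed curves generate $H_1$, the map $h$ lifts to a real function. In the second case this function is constant near the other half of the double, which is connected, so we can choose it with compact support in $\Sigma$.

In both cases $\tau_h\in\mathcal D(V_\Sigma)$. Replacing $\varphi$ by $\varphi\hat f^{-1}$, we may assume that $\varphi\in\mathcal G(V_\Sigma)\cap\mathcal D(V_\Sigma)$.

### Step 1: $S$ is a disc

Take $W$ from Lemma 5, containing the support of an isotopy from the identity to $\varphi$. Apply Lemma 1 with $M=W$ and $Z_i=\operatorname{Int}F_i$.

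Condition (a) is Lemma 5 for $\zeta=\psi^*\xi$. Condition (b) follows from (E1), applied in the two components of $W\setminus(F_1\cup F_2)$. Hence $\varphi$ is a product of contactomorphisms with compact support in the sets $W\setminus F_i\cong\mathbb R^3$.

### Step 2: $S$ has boundary and is not a disc

We use induction on $b_1(\Sigma)$. Take two disjoint parallel cuts $\ell_1,\ell_2$, with disjoint open neighbourhoods $O_1,O_2$. Apply Lemma 1 with $M=V_\Sigma$, $Z_i=V_{\ell_i}$ and $U_i=V_{O_i}$. Condition (b) is Corollary 9.

For (a), apply Lemma 7 to $\psi^*\xi$. It gives $u\in\mathcal D(U_i)$ and $h$ such that $\psi u\tau_h$ is contact near $V_{\ell_i}$. This map is then contact near $V_C$, where $C$ is the double of $\ell_i$ in the double of $S$. By Corollary 4, $h$ has degree $0$ along $\ell_i$. So $h=0$ near $\ell_i$, and $\psi u$ is contact near $Z_i$.

Hence $\varphi$ is a product of elements of the groups $\mathcal G(V_{\Sigma\setminus\ell_i})$, to which the induction hypothesis applies.

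### Step 3: $S$ is closed

The genus is at least $2$, so $S$ contains two disjoint open one-holed tori $P_1,P_2$. Choose points $p_i\in P_i$. Apply Lemma 1 with $M=V$, with $Z_i$ the fibre over $p_i$, and with $U_i=V_{P_i}$.

Condition (b) is Corollary 9, and Step 2 applies to the groups $\mathcal G(V_{S\setminus\{p_i\}})$. It remains to prove (a).

Drop the index $i$. Let $\zeta$ be the restriction of $\psi^*\xi$ to $V_P$, and write $\mathrm{tw}(\zeta)=-n$. By Lemma 2, $n\ge1$. Take a Legendrian knot realizing this value. The Legendrian neighbourhood theorem and isotopy extension give $u\in\mathcal D(V_P)$ with
$$u^*\zeta=\ker(\cos n\theta\,dx+\sin n\theta\,dy)$$
over a disc around $p$. If $n=1$, then $\psi u$ is contact near the fibre over $p$, which is (a). We now show that $n=1$.

Choose two simple closed curves in $P$ that meet only at $p$, transversally. Their union consists of a small cross inside the disc and two disjoint arcs. Take a chart along each arc. Near the ends of the arc, the angle of the line $\pi_*(u^*\zeta)$ restricts to a degree $n$ covering on each fibre. So we can choose a fibre coordinate $t$ over the chart for which this angle is $nt$ near the ends.

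Apply Lemma 6 in $V_P$ to each arc, with $O$ disjoint from the rest of the two curves. We obtain $u'\in\mathcal D(V_P)$ such that $\zeta'=(\psi u')^*\xi$ is tangent to the fibres over a compact regular neighbourhood $Q$ of the two curves. The surface $Q$ is a one-holed torus, and $\partial Q$ is non-contractible in $S$.

The Gauss map
$$\nu\colon V_Q\to V_Q,\qquad v\mapsto\pi_*\zeta'_v,$$
covers the identity and is a degree $n$ covering on each fibre. Let $K$ be a component of the preimage under $\nu$ of the conormal lift of $\partial Q$. Then $\zeta'$ is tangent to $V_{\partial Q}$ along $K$, so $[K]=\pm c$ by Lemma 3. Since $\nu(K)$ is the conormal lift, $\nu_*c$ is a multiple of $c$.

Let $c_0\in H_1(V_{\partial Q})$ be the class of the boundary of a section of $V_Q\to Q$. It does not depend on the section, because a map $Q\to S^1$ has degree $0$ on $\partial Q$. Thus $\nu_*c_0=c_0$, while $\nu_*e=ne$. Since $\chi(Q)=-1$, the Poincaré–Hopf theorem gives $c=c_0\pm e$. Therefore
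$$\nu_*c=c_0\pm ne$$
is a multiple of $c_0\pm e$, which forces $n=1$. This proves Theorem B. ∎

## 7. Proof of Theorem A

Put $\Sigma=\operatorname{Int}S$. Theorem B and (E2) give:

> **(∗)** Every element of $\mathcal G(V_\Sigma)$ is joined by a compactly supported contact isotopy to the lift of a compactly supported diffeomorphism.

In §§7.1–7.3 we show that every path component of each of the three contact groups contains a lift, or an element $\sigma^m\hat f$ in the exceptional case. For closed $S$ this is (∗), so there we assume that $\partial S\neq\emptyset$. We use collar coordinates $(x,y)\in\partial S\times[0,1)$.

### 7.1. Fixed boundary

Let $\varphi\in\mathrm{Cont}(V,\partial V)$, and write $\varphi^*\alpha=\lambda\alpha$ near $\partial V$. The restriction of $\alpha$ to $T\partial V$ is $\cos\theta\,dx$, which is nonzero on a dense set. So $\lambda=1$ on $\partial V$.

The contact vector fields $X_s=(1-s)\partial_y+s\,\varphi_*\partial_y$ point inwards and satisfy $\alpha(X_s)=\alpha(\partial_y)$ along $\partial V$. For $q\in\partial V$ and small $y$, let $\varphi_s(q,y)$ be the image of $q$ under the time-$y$ flow of $X_s$. The structures $\varphi_s^*\xi$ and $\xi$ are $\partial_y$-invariant and agree along $\partial V$, so they are equal.

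Thus $\varphi_s$ is a path of contact embeddings of a collar, fixed on $\partial V$, from the inclusion to $\varphi$. Cutting off its Hamiltonian, we can deform $\varphi$ in $\mathrm{Cont}(V,\partial V)$ until it is the identity near $\partial V$. Now apply (∗).

### 7.2. Free boundary

Let $\varphi\in\mathrm{Cont}(V)$, and write $\varphi(x,\theta)=(a,\Theta)$ on $\partial V$. Then
$$\cos\Theta\,da=\lambda\cos\theta\,dx,\qquad\lambda>0.$$
Since $\cos\Theta\ne0$ on a dense set, $a$ depends only on $x$.

The map $\varphi$ preserves the orientation of $\partial V$. It multiplies the fibre class, which has infinite order in $H_1(V)$, by a sign. So $a$ either preserves the orientations of all boundary circles or reverses them all. Hence $a$ extends to a diffeomorphism $f$ of $S$. Replacing $\varphi$ by $\hat f^{-1}\varphi$, we may assume that $a(x)=x$.

Now each $\Theta(x,\cdot)$ is an orientation-preserving circle diffeomorphism fixing $\pm\pi/2$. The linear isotopy from $\theta$ to $\Theta$ that fixes these points is generated by vector fields $w_s\partial_\theta$, with $w_s=0$ where $\cos\theta=0$. The Hamiltonian $-y\,w_s/\cos\theta$ is smooth, and its contact vector field equals $w_s\partial_\theta$ on $\partial V$. Cutting it off, we can deform $\varphi$ into $\mathrm{Cont}(V,\partial V)$, and §7.1 applies.

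### 7.3. The interior

Let $\varphi\in\mathrm{Cont}(V_\Sigma)$. Let $S_0$ be $S$ minus an open collar, and put $V_0=V_{S_0}$. Each component of $V\setminus\operatorname{Int}\varphi(V_0)$ is compact with interior $T^2\times\mathbb R$, so it is a product by (T2). Hence $\varphi$ agrees near $V_0$ with a diffeomorphism $\Phi$ of $V$. We first check the extra hypothesis of (T1).

*The disc.* Up to isotopy, $\Phi$ preserves the central fibre $L$ and shifts its framings by some integer $m$. The Legendrian knots $\varphi(L)$ and $\varphi^{-1}(L)$ are then isotopic to $L$ with framings $-1+m$ and $-1-m$. Lemma 2 gives $m=0$, which is the required hypothesis.

*The annulus.* Write $\Sigma=\mathbb R/\mathbb Z\times\mathbb R$, with $\{y=0\}\subset S_0$. Every diffeomorphism of $T^2\times[0,1]$ is isotopic to an affine one. So $\varphi=\psi\Lambda$ near $V_0$, where $\psi\in\mathcal D(V_\Sigma)$, and $\Lambda$ is linear in $(x,\theta)$ and sends $y$ to $\pm y$. Near the torus $\{y=0\}$ we have $\psi^*\xi=\Lambda_*\xi$, so Lemma 3 gives $\Lambda_*c=\pm c$. Therefore $\varphi_*e=\pm(e+mc)$ for a unique $m$. We replace $\varphi$ by $\sigma^{-m}\varphi$, which satisfies the hypothesis.

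In all cases, (T1) and isotopy extension now give
$$\varphi=\psi\tau_h\hat f\quad\text{near }V_0,\qquad \psi\in\mathcal D(V_\Sigma),$$
and we may take $f(S_0)=S_0$. By Corollary 4, $h$ lifts to a real function near $S_0$. Cutting this function off, we absorb $\tau_h$ into $\psi$. Then $\psi$ is contact near $V_0$, and Corollary 9 gives $g\in\mathcal G(V_\Sigma)$ equal to $\psi$ near $V_0$. Thus
$$\varphi=g\,\varphi'\hat f,$$
where $\varphi'$ is a contactomorphism equal to the identity near $V_0$.

Let $r_s$ be a flow on $\Sigma$ that translates each cylindrical end outwards, so that the sets $r_s(S_0)$ exhaust $\Sigma$ as $s\to\infty$. On any compact set, $\hat r_s\varphi'\hat r_s^{-1}$ is the identity for all large $s$. This gives a path, parametrized by $s\in[0,\infty]$, from $\varphi'$ to the identity. Applying (∗) to $g$ then joins $\varphi$ to a lift.

### 7.4. Injectivity

Here $S$ may again be closed. Suppose that $\hat f$ is homotopic to the identity, relative to $\partial V$ in case 1. The fibre is central and of infinite order in $\pi_1V$, and the lift of an orientation-reversing diffeomorphism inverts it. So $f$ preserves orientation.

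If $\partial S\ne\emptyset$, compose the homotopy with a section of $\pi$ and with $\pi$. This shows that $f$ is homotopic to the identity, relative to $\partial S$ in case 1. If $S$ is closed, $f$ induces an inner automorphism of $\pi_1S=\pi_1V/\langle\text{fibre}\rangle$, so it is again homotopic to the identity. By (T3), $f$ is isotopic to the identity in the relevant group. In the exceptional case, the action of $\sigma^m\hat f$ on the fibre class determines $m$.

This proves Theorem A for path components. It also shows that, in each of the three contact groups, two elements lie in the same path component exactly when they are homotopic (relative to $\partial V$ in case 1). The homotopy class is locally constant. For $\operatorname{Int}V$ this holds because $\operatorname{Int}V$ deformation retracts onto the compact set $V_0$. So the path components of the contact groups are open, and so are their preimages in the diffeomorphism groups. Path components are therefore the connected components. ∎

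In particular, in each of the three groups, smoothly isotopic contactomorphisms are contact isotopic. This is Corollaire 2 of [Gi01a], and it holds for the open annulus as well.
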